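\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\fn}{\mathbb{F}_n}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bsv}{\boldsymbol{v}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsD}{\boldsymbol{\Delta}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cf}{\mathcal{F}}
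\newcommand{\su}{\mathsf{U}}
\newcommand{\sv}{\mathsf{V}}

\begin{document}

\title{Stable limit laws and confidence intervals for randomized lattice rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank-1 lattice rules with a random generating vector and a random shift require no construction and are accurate with high probability, but the distribution of their error has remained unknown. In this work, we determine its limit in every fixed dimension $s\ge2$ as the prime sample size $n$ tends to infinity. If the Fourier coefficients of the integrand decay regularly with exponent $\alpha>1/2$, then the error multiplied by $(n/(\log n)^{s-1})^{\alpha}$ converges to an explicit stable law of index $1/\alpha$. For smooth nonperiodic integrands this is a Cauchy law. We prove that the dual lattice vectors that dominate the error form a Poisson process and satisfy no short additive relations, so that their phases are asymptotically independent. Consequently, we obtain the exact limiting coverage of quantile-based confidence intervals. It equals the nominal level for smooth nonperiodic integrands, while for periodized integrands the answer depends on the parity of $\alpha$.
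\end{abstract}

\section{Introduction}

Quasi-Monte Carlo (QMC) rules estimate $\mu=\int_{[0,1]^s}f(\bsx)\rd\bsx$ by an equally weighted average over $n$ evenly spread points. The two main families of such points are digital nets and lattices. This paper concerns rank-1 lattice rules \cite{DKP,Nied}, whose points are the multiples of $\bsz/n$ modulo $1$ for an integer generating vector $\bsz$. A uniform random shift \cite{CP} makes the estimate unbiased, and independent replicates can then be used to assess its accuracy.

To turn a small number of replicates into a confidence interval, one needs to know something about the distribution of the error \cite{Owen}. For nets, two such results stand out. Loh \cite{Loh} proves a central limit theorem under nested uniform scrambling. Pan \cite{Pan} shows that under linear scrambling the error becomes balanced about zero, so that the interval between two order statistics has asymptotically valid coverage. The picture for lattices is much less complete. L'Ecuyer, Munger and Tuffin \cite{LMT} study the error of a fixed lattice under a random shift and show that it is often far from normal. Intervals from shifted lattices nevertheless perform well in simulations \cite{LNOT}. The skewness analysis of \cite{PO}, which explains such performance for nets, leaves lattices aside.

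The lattice counterpart of linear scrambling is to draw $\bsz$ at random as well. Random generating vectors underlie the median rules of Goda and L'Ecuyer \cite{GL} and the randomized algorithms of \cite{Goda,KKNU}. These works give upper bounds on the error. They leave open whether the error has a limit law, on what scale, and whether its median is zero. We answer these three questions.

The closest results come from Diophantine approximation. For $s=2$, lattice rules are governed by the continued fraction of a rational number with denominator $n$. Vardi \cite{Vardi} obtained a Cauchy law for Dedekind sums, and Hensley \cite{Hensley} the law of the largest partial quotient, both after averaging over $n$. Aistleitner, Borda and Hauke \cite{ABH} asked whether the averaging is needed. The recent preprint \cite{Dedekind} removes it for Dedekind sums, by means of a Poisson limit for large partial quotients. We therefore claim no novelty for the Poisson limit when $s=2$. For Kronecker sequences, Dolgopyat and Fayad \cite{DF} extend the Cauchy law of Kesten \cite{Kesten} to higher dimensions. They use a continuous random generator and randomly tilted boxes, which give the associated lattice a smooth density. Here the lattice ranges over a finite set, and continued fractions are unavailable for $s\ge3$. To our knowledge, no limit law for random rank-1 lattice rules was known in these dimensions.

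The following is the simplest case of our main result. The general statement is Theorem~\ref{thm:main}, and the constant is computed in Section~\ref{sec:examples}.

\begin{theorem}\label{thm:short}
Let $s\ge2$ and $f\in C^s([0,1]^s)$, and suppose that
$$D_f=\sum_{\bsv\in\{0,1\}^s}(-1)^{s-v_1-\dots-v_s}f(\bsv)\ne0.$$
Let $\hat\mu_n$ be the lattice rule with a uniformly random generating vector and shift. As $n\to\infty$ through the primes, $n(\hat\mu_n-\mu)/(\log n)^{s-1}$ converges in distribution to the centered Cauchy law with scale
$$\frac{2^{s-2}\pi\,|D_f|}{(s-1)!\,s!\,\zeta(s)}\int_0^1|B_s(y)|\rd y,$$
where $B_s$ is the Bernoulli polynomial of degree $s$.
\end{theorem}

It follows that quantile intervals, and Student's $t$-intervals at the usual levels, are asymptotically valid for these integrands (Corollary~\ref{cor:ci}). This conclusion does not extend to all smooth integrands. If $f$ is periodized so that its Fourier coefficients decay with an integer exponent $\alpha$, then equal-tailed quantile intervals attain their nominal level when $\alpha$ is odd and stay strictly below it when $\alpha$ is even (Theorem~\ref{thm:parity}).

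Our approach is based on the idea of \cite{Pan}. Only a few important frequencies survive in the dual of a random point set. These satisfy no additive relations, so their random signs can be replaced by independent ones, and all other frequencies form a small remainder. For nets, the absence of relations means linear independence over $\mathbb{F}_2$. For lattices this fails, because any $s$ dual vectors are dependent modulo $n$. We show instead that the surviving vectors obey a Poisson law and, as a result, have no relations with small integer coefficients. Three further ideas have precedents. Poisson resonances with independent phases appear in \cite{DF,Kesten}. Separating one factor from a product by averaging along a unipotent subgroup is familiar from multiple mixing \cite{BEG}. Expansion in $\mathrm{SL}_2(\fn)$ is used in \cite{MMS} to decouple the two halves of a continued fraction.

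Section~\ref{sec:back} fixes notation and defines the class of integrands and the limit law. Section~\ref{sec:main} proves the limit theorem in three steps and derives the coverage of confidence intervals. Section~\ref{sec:unshifted} treats unshifted rules and two classical figures of merit. Section~\ref{sec:examples} computes the limit for standard classes of integrands, and Section~\ref{sec:discussion} lists limitations and open questions. Technical lemmas are proved in the appendices.

\section{Background and notation}\label{sec:back}

The dimension $s\ge2$ is fixed, and $n$ tends to infinity through the primes. We write $\fn=\ints/n\ints$, $\ints_*=\ints\setminus\{0\}$, $e(y)=\exp(2\pi\im y)$, and
$$L=\log n,\qquad X_n=n/L^{s-1}.$$
The M\"obius function is denoted by $\mob$. For a random variable, $\|\cdot\|_p$ is its $L^p$ norm. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, it depends only on $s$, on the integrand, and on the fixed parameters $q$, $T$ and $J$ introduced below. All estimates are for sufficiently large $n$.

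\subsection{Lattice rules and randomization}

Let $\bsz$ be uniform on $\fn^s$ and let $\bsD$ be independent of $\bsz$ and uniform on $[0,1)^s$. Our estimator is
$$\hat\mu_n=\frac1n\sum_{i=0}^{n-1}f\Big(\Big\{\frac{i\bsz}{n}+\bsD\Big\}\Big),$$
where braces denote fractional parts. Drawing $\bsz$ from $\{1,\dots,n-1\}^s$ instead changes every probability by at most $s/n$, so all our limit theorems also hold for that choice.

For $f\in L^2([0,1]^s)$, let $\hat f(\bsk)=\int f(\bsx)e(-\bsk\cdot\bsx)\rd\bsx$. For every $\bsz$, the identity
\begin{equation}\label{eq:decomp}
\hat\mu_n-\mu=\sum_{\bsk\in\ints^s\setminus\{\bszero\}}Z(\bsk)S(\bsk)\hat f(\bsk)
\end{equation}
holds in $L^2$ with respect to $\bsD$, where
$$Z(\bsk)=\one\{\bsk\cdot\bsz\equiv0\bmod n\}\quad\text{and}\quad S(\bsk)=e(\bsk\cdot\bsD).$$
We say that $\bsk$ \emph{survives} if $Z(\bsk)=1$. A vector that is nonzero modulo $n$ survives with probability $1/n$. Two vectors that are linearly independent modulo $n$ both survive with probability $1/n^2$.

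\subsection{Notation involving $\bsk$}

For an integer vector $\bsk$ of any length, let $r(\bsk)=\prod_j\max(1,|k_j|)$. For $\bsk\in\ints^s$ and $T>0$, put
$$t(\bsk)=r(\bsk)/X_n\quad\text{and}\quad H_T=\{\bsk\in\ints_*^s\mid t(\bsk)\le T\}.$$
The coordinates of every $\bsk\in H_T$ satisfy $0<|k_j|<n/2$. Let
$$\cp=\{\bsk\in\ints_*^s\mid \gcd(k_1,\dots,k_s)=1,\ k_s>0\},\qquad \cv=\{\bsk\in\cp\mid Z(\bsk)=1\}.$$
Each element of $\ints_*^s$ is uniquely of the form $j\bsk$ with $j\in\ints_*$ and $\bsk\in\cp$.

Fix $q\in\natu$. The \emph{type} $\omega(\bsk)$ of $\bsk\in\ints_*^s$ consists of the signs of its coordinates and their residues modulo $q$. Let $\Omega$ be the set of types with $k_s>0$ and $\gcd(k_1,\dots,k_s,q)=1$. Finally, set
$$\lambda=\frac{2^{s-1}}{(s-1)!\,\zeta(s)}.$$

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(a)] For $y\ge1$ and $\gamma>1$, with constants depending only on $s$ and $\gamma$,
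\begin{align*}
|\{\bsk\in\ints^s\mid r(\bsk)\le y\}|&\le Cy(1+\log y)^{s-1},\\
\sum_{r(\bsk)>y}r(\bsk)^{-\gamma}&\le Cy^{1-\gamma}(1+\log y)^{s-1}.
\end{align*}
\item[(b)] For $0\le a\le b$ and any $j$, at most $Cn(b-a+1/L)$ vectors $\bsk\in\ints^s$ satisfy $t(\bsk)\le T$ and $n^a\le\max(1,|k_j|)\le n^b$.
\item[(c)] For fixed $T>0$ and $\omega\in\Omega$, the number of $\bsk\in\cp\cap H_T$ of type $\omega$ is $(\lambda T/|\Omega|+o(1))n$.
\end{itemize}
\end{lemma}

The proof is given in Appendix~\ref{app:count}.

\subsection{Integrands and the limit law}

\begin{definition}\label{def:class}
Let $\alpha>1/2$. A real function $f\in L^2([0,1]^s)$ belongs to $\cf_{\alpha,q}$ if $r(\bsk)^\alpha\hat f(\bsk)$ is bounded on $\ints^s$ and
$$r(\bsk)^\alpha\hat f(\bsk)-A(\bsk)\to0\quad\text{as }\min_j|k_j|\to\infty,$$
for a function $A:\ints_*^s\to\mathbb{C}$ that depends only on the type of its argument. We call $A$ the \textbf{amplitude} of $f$.
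\end{definition}

Section~\ref{sec:examples} shows that this covers smooth nonperiodic integrands, periodized and tent-transformed integrands, and products of power singularities. For $\omega\in\Omega$ and any $\bsk$ of type $\omega$, define
$$w_\omega(y)=\sum_{j\in\ints_*}\frac{A(j\bsk)}{|j|^{\alpha s}}\,e(jy).$$
Since $\alpha s>1$ and $A(-\bsk)=\overline{A(\bsk)}$, this function is continuous and real, and its integral over $[0,1]$ is zero. Let
$$W=w_\omega(\vartheta),\quad\text{with $(\omega,\vartheta)$ uniform on $\Omega\times[0,1)$}.$$
Then $W$ is bounded, $\e W=0$, and $W$ vanishes almost surely only if $A\equiv0$. Our limit is the random variable $Y$ with
\begin{equation}\label{eq:Y}
\e e^{\im\theta Y}=\exp\Big(\lambda\int_0^\infty\big(\e e^{\im\theta t^{-\alpha}W}-1\big)\rd t\Big).
\end{equation}
The integrand is bounded and is $O(t^{-2\alpha})$ as $t\to\infty$, so the integral converges.

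Suppose $A\not\equiv0$ and let $p=1/\alpha$. The substitution $y=t^{-\alpha}$ turns \eqref{eq:Y} into the L\'evy--Khintchine formula of a strictly stable law of index $p$ \cite[Chapter 1]{ST}. For $p\ne1$, its exponent is
$$-\lambda\,\Gamma(1-p)\cos\Big(\frac{\pi p}2\Big)\,\e|W|^p\,|\theta|^p\Big(1-\im\beta\sgn(\theta)\tan\frac{\pi p}{2}\Big),\qquad \beta=\frac{\e[|W|^p\sgn W]}{\e|W|^p},$$
and a classical formula \cite{Zol} gives
\begin{equation}\label{eq:positivity}
\Pr(Y>0)=\frac12+\frac1{\pi p}\arctan\Big(\beta\tan\frac{\pi p}2\Big).
\end{equation}
For $p=1$, the law of $Y$ is Cauchy with scale $(\pi/2)\lambda\,\e|W|$ and center $-\lambda\,\e[W\log|W|]$. In all cases $Y$ has a density, and $Y$ is symmetric if $W$ is.

\section{Proof of main results}\label{sec:main}

Let $f\in\cf_{\alpha,q}$. For $T>1$, put $Q_T=\{\bsk\in\cp\mid 1/T<t(\bsk)\le T\}$. When $\bsk$ survives, so do all its multiples. We therefore split the error into
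$$\SUM_1=\sum_{\bsk\in\cv\cap Q_T}\ \sum_{j\in\ints_*}S(j\bsk)\hat f(j\bsk)\quad\text{and}\quad\SUM_2=\hat\mu_n-\mu-\SUM_1.$$
As in \cite{Pan}, we compare the first sum with a version that has independent phases:
$$\SUM_1'=\sum_{\bsk\in\cv\cap Q_T}r(\bsk)^{-\alpha}\,w_{\omega(\bsk)}(\vartheta_{\bsk}),$$
where the $\vartheta_{\bsk}$ are uniform on $[0,1)$ and independent of each other and of $\bsz$. The proof has three steps.
\begin{itemize}
\item \textbf{Step 1}: show that $\cv$ is asymptotically a Poisson process, and deduce the limit law of $X_n^\alpha\SUM_1'$.
\item \textbf{Step 2}: show that $\cv\cap Q_T$ has no short additive relations, and deduce that $X_n^\alpha\SUM_1$ has the same limit law.
\item \textbf{Step 3}: show that $X_n^\alpha\SUM_2$ is small in probability when $T$ is large.
\end{itemize}

\subsection{Proof of Step 1}

\begin{definition}
A \textbf{cell} is a set $E\subseteq H_T$ with two properties. All its elements have the same type, with $k_s>0$. Every line parallel to the first or second coordinate axis meets $E$ in a possibly empty arithmetic progression with difference $q$.
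\end{definition}

For example, the elements of $H_T$ of a given type in $\Omega$ form a cell. Restricting any of $t(\bsk)$, $|k_1|$ or $|k_1/k_2|$ to an interval turns a cell into a cell.

\begin{theorem}\label{thm:poisson}
Fix $T$, $q$ and $J$. Uniformly over disjoint cells $E_1,\dots,E_J$ and complex numbers $\xi_1,\dots,\xi_J$ of modulus at most $1$,
$$\e\prod_{i=1}^J\xi_i^{|\cv\cap E_i|}=\exp\Big(\sum_{i=1}^J(\xi_i-1)\frac{|\cp\cap E_i|}{n}\Big)+o(1).$$
\end{theorem}

The proof sorts the frequencies by
$$\tau(\bsk)=\frac{\log|k_1/k_2|}{L}\in[-1,1].$$
For an interval $I$, define on $\ints^s$ the function
$$\psi_I(\bsk)=\sum_{i=1}^J(\xi_i-1)\one\{\bsk\in\cp\cap E_i,\ \tau(\bsk)\in I\},$$
which satisfies $|1+\psi_I|\le1$. Let
$$F_I=\prod_{\bsk}\big(1+Z(\bsk)\psi_I(\bsk)\big),\qquad N_I=\sum_{\bsk}Z(\bsk)\psi_I(\bsk),\qquad m_I=\e N_I.$$
We regard $F_I$ and $N_I$ as functions of $\bsz$. Note that $|F_I|\le1$ and $\operatorname{Re}m_I\le0$. Theorem~\ref{thm:poisson} asserts that $\e F_{[-1,1]}=\exp(m_{[-1,1]})+o(1)$.

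For $c\in\ints$, the shears
$$\su_c\bsz=(z_1,\,z_2+qcz_1,\,z_3,\dots,z_s),\qquad \sv_c\bsz=(z_1+qcz_2,\,z_2,\,z_3,\dots,z_s)$$
preserve the distribution of $\bsz$. We state the next three lemmas for $\tau\ge0$ and $\su_c$. Exchanging the first two coordinates gives the same statements for $\tau\le0$ and $\sv_c$. We call $\bsk_*=(k_2,\dots,k_s)$ the \emph{tail} of $\bsk$.

The first lemma says that a shear hardly affects frequencies with large $\tau$.

\begin{lemma}\label{lem:stable}
Let $0<\eta\le a$, $I\subseteq[a,1]$ and $|c|\le n^{a-\eta}$. Then $\|F_I\circ\su_c-F_I\|_1\le Cn^{-\eta}$.
\end{lemma}

\begin{proof}
We have $\bsk\cdot\su_c\bsz=(k_1+qck_2,\bsk_*)\cdot\bsz$. Reindexing the product that defines $F_I\circ\su_c$, and using that all factors have modulus at most $1$, we get
$$|F_I\circ\su_c-F_I|\le\sum_{\bsk}Z(\bsk)\,\big|\psi_I(k_1-qck_2,\bsk_*)-\psi_I(\bsk)\big|.$$
Every $\bsk$ that contributes has $0<|k_2|<n$, so $\e Z(\bsk)=1/n$. Replacing $k_1$ by $k_1-qck_2$ preserves the greatest common divisor of the coordinates. For a fixed tail, the set $E_i\cap\{\tau\in I\}$ is a progression in $k_1$ with difference $q$, and translating it by $qck_2$ changes its indicator at no more than $2|ck_2|$ points. A tail occurs in this set only if $n^a|k_2|\le TX_n/r(\bsk_*)$. Summing over such tails gives
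\begin{equation}\label{eq:tails}
\sum_{\bsk_*}|k_2|\le n^{-a}TX_n(2+2L)^{s-1}\le Cn^{1-a}.
\end{equation}
The expectation is therefore at most $C|c|n^{-a}\le Cn^{-\eta}$.
\end{proof}

The second lemma says that a long range of shears averages out the frequencies with small $\tau$. The third says that a thin range of $\tau$ rarely contains two survivors.

\begin{lemma}\label{lem:mix}
Fix $\eta>0$. Uniformly over $I\subseteq[\eta,b]$ and integers $M\ge n^{b+\eta}$,
$$\Big\|\frac1M\sum_{c=1}^MN_I\circ\su_c-m_I\Big\|_1=o(1).$$
\end{lemma}

\begin{lemma}\label{lem:pairs}
Let $I\subseteq[a,b]\subseteq[0,1]$. At most $Cn(b-a+1/L)$ vectors $\bsk\in H_T$ have $\tau(\bsk)\in I$, and
$$\|F_I-1-N_I\|_1\le C(b-a)^2+o(1).$$
\end{lemma}

These are proved in Appendices~\ref{app:mix} and~\ref{app:pairs}. They let us handle each of the regions $\tau>0$ and $\tau<0$. No shear is small on both regions, and we separate them with the following consequence of expansion in $\mathrm{SL}_2(\fn)$. Here the shears act on $(z_1,z_2)$.

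\begin{lemma}\label{lem:expand}
Fix $0<\eta\le1/4$ and let $M=\lfloor n^\eta\rfloor$. For a function $g$ on $\fn^2$, let $\mathcal{A}g$ and $\mathcal{A}'g$ be the averages of $g\circ\su_c$ and of $g\circ\sv_c$ over $|c|\le M$. Then, uniformly over functions $g,g'$ of modulus at most $1$,
$$\e[(\mathcal{A}g)(\mathcal{A}'g')]=\e g\,\e g'+o(1).$$
\end{lemma}

The proof is given in Appendix~\ref{app:expand}.

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Fix an integer $B\ge4$, and put $\delta=1/B$ and $\eta=\delta^2$. Below, the $O$ terms have constants independent of $\delta$, while the $o(1)$ terms may depend on $\delta$. For $0\le j<B$, let
$$I_j=[j\delta+3\eta,\,(j+1)\delta]\quad\text{and}\quad G_j=F_{I_j}F_{I_{j+1}}\cdots F_{I_{B-1}},$$
and let $G_B=1$. Define $G'_j$ in the same way from the intervals $-I_j$. Put $m_+=\sum_jm_{I_j}$ and $m_-=\sum_jm_{-I_j}$. The rest of $[-1,1]$ consists of at most $2B$ intervals of total length $6\delta$. The counting bound in Lemma~\ref{lem:pairs} therefore gives
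\begin{equation}\label{eq:gaps}
\|F_{[-1,1]}-G_0G_0'\|_1+|m_{[-1,1]}-m_+-m_-|=O(\delta)+o(1).
\end{equation}

We first treat one region. Let $h$ be any function of $(z_3,\dots,z_s)$ with $|h|\le1$; for $s=2$ it is a constant. Fix $j$ and take $M=\lceil n^{(j+1)\delta+\eta}\rceil$. Lemma~\ref{lem:stable}, applied to each factor of $G_{j+1}$, shows that $\|G_{j+1}\circ\su_c-G_{j+1}\|_1=o(1)$ uniformly in $1\le c\le M$. Since $\su_c$ preserves $h$ and the distribution of $\bsz$,
\begin{align*}
\e[hG_j]&=\frac1M\sum_{c=1}^M\e\big[h\,(G_{j+1}\circ\su_c)(F_{I_j}\circ\su_c)\big]\\
&=\e\Big[hG_{j+1}\,\frac1M\sum_{c=1}^MF_{I_j}\circ\su_c\Big]+o(1).
\end{align*}
By Lemmas~\ref{lem:mix} and~\ref{lem:pairs}, the last average is within $O(\delta^2)+o(1)$ of $1+m_{I_j}$ in $L^1$. Moreover, $|m_{I_j}|=O(\delta)$. Hence
$$\e[hG_j]=\exp(m_{I_j})\,\e[hG_{j+1}]+O(\delta^2)+o(1).$$
Because $|\exp(m_{I_j})|\le1$, iterating $B$ times yields, uniformly in $h$,
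\begin{equation}\label{eq:half}
\e[hG_0]=\exp(m_+)\,\e h+O(\delta)+o(1).
\end{equation}
By symmetry, $\e G_0'=\exp(m_-)+O(\delta)+o(1)$.

We now join the two regions. Lemma~\ref{lem:stable} with $a=3\eta$ gives $\|\mathcal{A}G_0-G_0\|_1=o(1)$ and $\|\mathcal{A}'G_0'-G_0'\|_1=o(1)$. Apply Lemma~\ref{lem:expand} conditionally on $(z_3,\dots,z_s)$, and let $h=\e[G_0'\mid z_3,\dots,z_s]$. Then
$$\e[G_0G_0']=\e[hG_0]+o(1)=\exp(m_++m_-)+O(\delta)+o(1),$$
where the second equality is \eqref{eq:half}. Combine this with \eqref{eq:gaps}, let $n\to\infty$, and then let $B\to\infty$.
\end{proof}

\begin{corollary}\label{cor:step1}
Let $\phi$ be a continuous function from $[1/T,T]\times\Omega$ to the closed unit disk. Then
$$\lim_{n\to\infty}\e\prod_{\bsk\in\cv\cap Q_T}\phi\big(t(\bsk),\omega(\bsk)\big)=\exp\Big(\frac{\lambda}{|\Omega|}\sum_{\omega\in\Omega}\int_{1/T}^T(\phi(t,\omega)-1)\rd t\Big).$$
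In particular, for every real $\theta$,
\begin{equation}\label{eq:step1}
\lim_{n\to\infty}\e\exp(\im\theta X_n^\alpha\SUM_1')=\exp\Big(\lambda\int_{1/T}^T\big(\e e^{\im\theta t^{-\alpha}W}-1\big)\rd t\Big).
\end{equation}
\end{corollary}

\begin{proof}
For step functions of $t$, the first claim follows from Theorem~\ref{thm:poisson} and Lemma~\ref{lem:count}(c). Changing $\phi$ uniformly by $\varepsilon$ changes each side by at most $C\varepsilon$, because $\e|\cv\cap Q_T|\le C$. This proves the claim for continuous $\phi$. For \eqref{eq:step1}, condition on $\bsz$ and take $\phi(t,\omega)=\int_0^1\exp(\im\theta t^{-\alpha}w_\omega(y))\rd y$.
\end{proof}

\subsection{Proof of Step 2}

A \emph{relation of height $K$} on a finite set $V\subset\ints^s$ is an identity $\sum_{\bsk\in V}c_{\bsk}\bsk=\bszero$ with integers $|c_{\bsk}|\le K$ that are not all zero.

\begin{lemma}\label{lem:relations}
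For fixed $T$ and $K$, the probability that $\cv\cap Q_T$ has a relation of height $K$ tends to $0$.
\end{lemma}

\begin{proof}
Fix $\delta=1/B$ with $B\in\natu$. For $0\le j<B$, consider the number of $\bsk\in\cv\cap Q_T$ with $n^{j\delta}\le|k_1|<n^{(j+2)\delta}$. This counts the elements of $\cv$ in $|\Omega|$ disjoint cells. By Theorem~\ref{thm:poisson} and Lemma~\ref{lem:count}(b), its generating function is uniformly within $o(1)$ of that of a Poisson variable with mean at most $C\delta$. So it exceeds $1$ with probability at most $C\delta^2+o(1)$.

A union bound over $j$ shows that, with probability at least $1-C\delta-o(1)$, the values $|k_1|$ of any two elements of $\cv\cap Q_T$ differ by a factor of at least $n^\delta\ge K+1$. In that case no relation of height $K$ exists. Indeed, let $\bsk$ have the largest $|k_1|$ among the vectors with nonzero coefficient. The others contribute less than $K|k_1|\sum_{i\ge1}(K+1)^{-i}=|k_1|$ to the first coordinate, and so cannot cancel it. Since $\delta$ can be arbitrarily small, the lemma follows.
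\end{proof}

\begin{theorem}\label{thm:step2}
For fixed $T$ and $\theta$,
$$\e\exp(\im\theta X_n^\alpha\SUM_1)-\e\exp(\im\theta X_n^\alpha\SUM_1')\to0.$$
\end{theorem}

\begin{proof}
We first replace the Fourier coefficients by the amplitude. Let
$$\varepsilon(M)=\sup\big\{|r(\bsh)^\alpha\hat f(\bsh)-A(\bsh)|\ \big|\ \min_j|h_j|\ge M\big\}.$$
This function is bounded and tends to $0$. Since $r(j\bsk)=|j|^sr(\bsk)$, every $\bsk\in Q_T$ satisfies
$$\Big|X_n^\alpha\sum_{j\in\ints_*}S(j\bsk)\hat f(j\bsk)-t(\bsk)^{-\alpha}w_{\omega(\bsk)}(\bsk\cdot\bsD)\Big|\le C\varepsilon\big(\min_j|k_j|\big).$$
By Lemma~\ref{lem:count}(a) and (b), the sum of the right side over $\cv\cap Q_T$ has expectation at most $C\varepsilon(M)+C(1+\log M)/L$ for every $M\ge1$. This expectation therefore tends to $0$. It remains to compare
$$\e\prod_{\bsk\in\cv\cap Q_T}\chi_{\bsk}(\bsk\cdot\bsD)\quad\text{with}\quad\e\prod_{\bsk\in\cv\cap Q_T}\chi_{\bsk}(\vartheta_{\bsk}),$$
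where $\chi_{\bsk}(y)=\exp(\im\theta t(\bsk)^{-\alpha}w_{\omega(\bsk)}(y))$.

The functions $\chi_{\bsk}$ belong to an equicontinuous family that does not depend on $n$. Given $\varepsilon>0$, there is thus a degree $K$ such that each $\chi_{\bsk}$ is uniformly within $\varepsilon$ of its Fej\'er mean of degree $K$. These means have modulus at most $1$, so substituting them changes each expectation by at most $\varepsilon\,\e|\cv\cap Q_T|\le C\varepsilon$. Now condition on $\bsz$ and expand the two products of trigonometric polynomials. If $\cv\cap Q_T$ has no relation of height $K$, then both have conditional expectation equal to the product of the constant coefficients. By Lemma~\ref{lem:relations}, the difference of the original expectations is at most $C\varepsilon+o(1)$.
\end{proof}

\subsection{Proof of Step 3}

\begin{theorem}\label{thm:step3}
There is a constant $C$ independent of $T$ such that, for all $\varepsilon>0$ and $T>1$,
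$$\limsup_{n\to\infty}\Pr(X_n^\alpha|\SUM_2|>\varepsilon)\le C\big(T^{-1}+\varepsilon^{-2}T^{1-2\alpha}\big).$$
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be the event that some nonzero $\bsk$ survives and either has $t(\bsk)\le1/T$, or has a zero coordinate and $t(\bsk)\le T$. Lemma~\ref{lem:count}(a) and (b) give $\Pr(\mathcal{B})\le C/T+o(1)$.

Suppose that $\mathcal{B}$ does not occur and that a nonzero $\bsh$ with $t(\bsh)\le T$ survives. Then $\bsh=j\bsk$ with $\bsk\in\cp$ and $0<|j|<n$. So $\bsk$ survives too, and hence $\bsk\in\cv\cap Q_T$. Outside $\mathcal{B}$, the terms of \eqref{eq:decomp} that make up $\SUM_2$ therefore all have $t(\bsk)>T$. By Parseval's identity in $\bsD$,
$$\e\big[\one_{\mathcal{B}^c}|\SUM_2|^2\big]\le\frac Cn\sum_{r(\bsk)>TX_n}r(\bsk)^{-2\alpha}+C\sum_{\bsk\in n\ints^s\setminus\{\bszero\}}r(\bsk)^{-2\alpha}.$$
The first term is at most $CT^{1-2\alpha}X_n^{-2\alpha}$ by Lemma~\ref{lem:count}(a). The second is at most $Cn^{-2\alpha}=o(X_n^{-2\alpha})$. Chebyshev's inequality completes the proof.
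\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $s\ge2$, $\alpha>1/2$ and $f\in\cf_{\alpha,q}$. As $n\to\infty$ through the primes,
$$\Big(\frac{n}{(\log n)^{s-1}}\Big)^{\alpha}(\hat\mu_n-\mu)$$
converges in distribution to the variable $Y$ defined by \eqref{eq:Y}. If the amplitude of $f$ is not identically zero, then $Y$ is a nondegenerate strictly stable variable of index $1/\alpha$.
\end{theorem}

\begin{proof}
For real $\theta$ and $\varepsilon>0$,
$$\big|\e e^{\im\theta X_n^\alpha(\hat\mu_n-\mu)}-\e e^{\im\theta X_n^\alpha\SUM_1}\big|\le|\theta|\varepsilon+2\Pr(X_n^\alpha|\SUM_2|>\varepsilon).$$
By Theorem~\ref{thm:step2}, the second expectation on the left tends to the right side of \eqref{eq:step1}, which in turn tends to \eqref{eq:Y} as $T\to\infty$. Apply Theorem~\ref{thm:step3}, letting $n\to\infty$, then $T\to\infty$, and finally $\varepsilon\to0$. L\'evy's continuity theorem gives the result.
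\end{proof}

Now fix $R\ge2$ and generate $R$ independent replicates of $\hat\mu_n$, each with its own $\bsz$ and $\bsD$. Denote their order statistics by $\hat\mu_n^{(1)}\le\dots\le\hat\mu_n^{(R)}$.

\begin{corollary}\label{cor:ci}
Let $f\in\cf_{\alpha,q}$ have a nonzero amplitude, and let $\kappa=\Pr(Y<0)$.
\begin{itemize}
\item[(a)] For $1\le\ell<u\le R$,
$$\lim_{n\to\infty}\Pr\big(\mu\in[\hat\mu_n^{(\ell)},\hat\mu_n^{(u)}]\big)=\sum_{j=\ell}^{u-1}\binom Rj\kappa^j(1-\kappa)^{R-j}.$$
The length of the interval, multiplied by $X_n^\alpha$, converges in distribution to a positive random variable.
\item[(b)] If $u=R+1-\ell$, this limit equals the nominal level $2^{-R}\sum_{j=\ell}^{u-1}\binom Rj$ when $\kappa=1/2$, and is strictly smaller otherwise.
\item[(c)] If $Y$ is symmetric and $a\le0.083$, then the two-sided Student $t$-interval of nominal level $1-a$ has limiting coverage at least $1-a$.
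\end{itemize}
\end{corollary}

\begin{proof}
The rescaled errors converge jointly to $R$ independent copies of $Y$, which has a density. In the limit, the interval covers $\mu$ exactly when the number of negative copies lies between $\ell$ and $u-1$. This proves (a).

For $u=R+1-\ell$, the derivative of the sum with respect to $\kappa$ is
$$R\binom{R-1}{\ell-1}\big(\kappa^{\ell-1}(1-\kappa)^{R-\ell}-\kappa^{R-\ell}(1-\kappa)^{\ell-1}\big).$$
On $(0,1)$ this has the sign of $1/2-\kappa$, which proves (b).

For (c), we use the theorem of Bakirov and Sz\'ekely \cite{BS}: for independent centered normal observations with arbitrary variances, the two-sided $t$-test of level $a\le0.083$ rejects with probability at most $a$. A symmetric stable law is a scale mixture of centered normal laws \cite[Section 1.3]{ST}. Conditioning on the scales and applying the continuous mapping theorem gives (c).
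\end{proof}

\begin{remark}
By strict stability, the average of $R$ replicates has the limit law of $R^{\alpha-1}Y$. Averaging thus brings no asymptotic gain when $\alpha=1$, and it increases the error when $\alpha>1$. This quantifies the reason for preferring medians \cite{GL}.
\end{remark}

\section{Generalization to unshifted rules}\label{sec:unshifted}

The median rules of \cite{GL} use no shift. Our argument covers them when the Fourier series converges absolutely.

\begin{theorem}\label{thm:unshifted}
Let $\alpha>1$, and let $f\in\cf_{\alpha,q}$ coincide with its Fourier series on $[0,1)^s$. Then for the rule with $\bsD=\bszero$, the variable $X_n^\alpha(\hat\mu_n-\mu)$ converges in distribution to the law \eqref{eq:Y} with $W=w_\omega(0)$, where $\omega$ is uniform on $\Omega$.
\end{theorem}

\begin{proof}
Identity \eqref{eq:decomp} now holds with $S\equiv1$. The integral in \eqref{eq:Y} converges because its integrand is bounded and $O(t^{-\alpha})$. The first paragraph of the proof of Theorem~\ref{thm:step2} shows that $X_n^\alpha\SUM_1$ differs from $\sum_{\bsk\in\cv\cap Q_T}t(\bsk)^{-\alpha}w_{\omega(\bsk)}(0)$ by $o(1)$ in $L^1$. Corollary~\ref{cor:step1}, with $\phi(t,\omega)=\exp(\im\theta t^{-\alpha}w_\omega(0))$, gives the limit law of this sum. In the proof of Theorem~\ref{thm:step3}, replace Parseval's identity by the triangle inequality to get
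$$X_n^\alpha\,\e\big[\one_{\mathcal{B}^c}|\SUM_2|\big]\le CT^{1-\alpha}+o(1).$$
We conclude as in Theorem~\ref{thm:main}.
\end{proof}

Generating vectors are classically ranked \cite{Nied} by the Zaremba index and by the worst-case error in the Korobov class. These are
$$\rho(\bsz)=\min\{r(\bsk)\mid\bsk\ne\bszero,\ Z(\bsk)=1\}\quad\text{and}\quad P_\alpha(\bsz)=\sum_{\bsk\ne\bszero}Z(\bsk)r(\bsk)^{-\alpha}.$$

\begin{corollary}\label{cor:merit}
For $T>0$, $\theta>0$ and $\alpha>1$,
\begin{align*}
\Pr\big(\rho(\bsz)>TX_n\big)&\to e^{-\lambda T},\\
\e\exp\big(-\theta X_n^\alpha P_\alpha(\bsz)\big)&\to\exp\Big(-\lambda\,\Gamma(1-1/\alpha)\big(2\zeta(\alpha s)\theta\big)^{1/\alpha}\Big).
\end{align*}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:count}(b), the event $\rho(\bsz)>TX_n$ agrees with $\cv\cap H_T=\varnothing$ up to probability $O(1/L)$. Apply Theorem~\ref{thm:poisson} with all $\xi_i=0$, together with Lemma~\ref{lem:count}(c). Next, $P_\alpha$ is the unshifted error for $\hat f(\bsk)=r(\bsk)^{-\alpha}$. In this case $W=2\zeta(\alpha s)$, and \eqref{eq:Y} is the positive stable law with the stated Laplace transform.
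\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Smooth and periodized integrands}

\begin{theorem}\label{thm:parity}
Let $\alpha\in\natu$ and $f\in C^{\alpha s}([0,1]^s)$. Suppose that, for each $j$ and $0\le a\le\alpha-2$, the derivative $\partial_j^af$ takes the same values on the faces $x_j=0$ and $x_j=1$. Suppose also that
$$D_f=\int_{[0,1]^s}\partial_1^\alpha\cdots\partial_s^\alpha f(\bsx)\rd\bsx\ne0.$$
Then $f\in\cf_{\alpha,1}$ and
\begin{equation}\label{eq:W}
W=(-1)^{s+1}\sigma^\alpha D_f\,\frac{B_{\alpha s}(\vartheta)}{(\alpha s)!},
\end{equation}
where $\sigma$ is a uniform sign independent of $\vartheta$. If $\alpha$ is odd, then $Y$ is symmetric. If $\alpha$ is even, then $\Pr(Y<0)\ne1/2$.
\end{theorem}

\begin{proof}
For a function $g$ of one variable that satisfies the boundary conditions, integration by parts gives, for $k\ne0$,
$$\int_0^1g(x)e(-kx)\rd x=-(2\pi\im k)^{-\alpha}\int_0^1g^{(\alpha)}(x)\big(1-e(-kx)\big)\rd x.$$
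Applying this in each coordinate with $k_j\ne0$ shows that $r(\bsk)^\alpha\hat f(\bsk)$ is bounded. By the Riemann--Lebesgue lemma, the amplitude is
$$A(\bsk)=(-1)^s(2\pi\im)^{-\alpha s}\sigma(\bsk)^\alpha D_f,\qquad\sigma(\bsk)=\prod_{j=1}^s\sgn k_j.$$
Since $s\ge2$, the sign $\sigma(\bsk)$ is uniform when the type is uniform on $\Omega$. Formula \eqref{eq:W} now follows from $B_N(y)=-N!\sum_{j\in\ints_*}(2\pi\im j)^{-N}e(jy)$, valid for $N\ge2$ and $0\le y\le1$.

For odd $\alpha$, the variable $W$ is symmetric, and so is $Y$. For even $\alpha$, Lemma~\ref{lem:skew} below gives $\beta\ne0$, and \eqref{eq:positivity} applies with $p=1/\alpha\le1/2$.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $N\ge2$ be even, $0<p<1$, and $w(y)=\sum_{j\ge1}j^{-N}\cos(2\pi jy)$. Then $\int_0^1|w|^p\sgn(w)\rd y<0$.
\end{lemma}

The proof is given in Appendix~\ref{app:skew}.

For $\alpha=1$ there is no boundary condition, and $D_f$ is the alternating sum of $f$ over the vertices of the cube. Theorem~\ref{thm:short} therefore follows from Theorem~\ref{thm:main} and \eqref{eq:W}. For instance, $\int_0^1|B_3|=1/32$, so for $f(\bsx)=\exp(x_1+x_2+x_3)$ the Cauchy scale is $\pi(e-1)^3/(192\,\zeta(3))$.

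The polynomial $f(\bsx)=\prod_j(2x_j-1)^2$ satisfies Theorem~\ref{thm:parity} with $\alpha=2$. By Corollary~\ref{cor:ci}(b), every equal-tailed quantile interval undercovers its integral in the limit.

\subsection{Tent transformation and boundary singularities}

Let $g\in C^{2s}([0,1]^s)$, and obtain $f$ from $g$ by the substitution $x_j\mapsto1-|2x_j-1|$ in every coordinate \cite{Hick}. Then $\hat f(\bsk)=\int g(\bsx)\prod_j\cos(\pi k_jx_j)\rd\bsx$. Two integrations by parts in each coordinate with $k_j\ne0$ show that $f\in\cf_{2,2}$, with
$$A(\bsk)=\pi^{-2s}\sum_{\bsv\in\{0,1\}^s}(-1)^{s-v_1-\dots-v_s+\bsk\cdot\bsv}\,\partial_1\cdots\partial_sg(\bsv).$$
If the mixed derivative is nonzero at some vertex, then the error has a nondegenerate stable limit of index $1/2$ on the scale $(\log n)^{2s-2}/n^2$. This limit can be skewed, since $g(\bsx)=\prod_j(1-x_j)^2$ gives the polynomial above.

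Indices between $1$ and $2$ arise from singularities. For $0<a<1/2$ and $k\ne0$,
$$\int_0^1x^{-a}e(-kx)\rd x=\Gamma(1-a)(2\pi\im k)^{a-1}+O(1/|k|).$$
Hence $f(\bsx)=\prod_jx_j^{-a}$ belongs to $\cf_{1-a,1}$ with a nonzero amplitude, and its error has a stable limit of index $1/(1-a)$.

\section{Discussion}\label{sec:discussion}

Our results are asymptotic in $n$ for fixed $s$, and we prove no rate of convergence. The leading term exceeds the contribution of lower-dimensional frequencies only by a power of $\log n$. The limit may therefore be a poor approximation at practical sample sizes when $s$ is large. If the amplitude vanishes, Theorem~\ref{thm:main} says only that the error is $o(X_n^{-\alpha})$ in probability, and the law on the finer scale remains to be found.

We have assumed that $n$ is prime and that $\bsz$ is drawn afresh for every replicate. Moduli $n=2^m$ would require a different count of surviving pairs and an expansion estimate for $\mathrm{SL}_2(\ints/2^m\ints)$. Our method does not apply to generating vectors found by component-by-component search, or to the Korobov form $(1,a,\dots,a^{s-1})$, because their distributions are not invariant under shears.

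Theorem~\ref{thm:parity} also shows that the balance of the error about zero, established for nets in \cite{Pan}, can fail for lattices. The cause is the survival of all multiples of a dual vector, which replaces a random sign by a Bernoulli polynomial. It would be useful to find a randomization of lattice rules that restores symmetry for every $\alpha$ without slowing convergence.

\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

The first bound in (a) follows by induction on $s$, summing over the last coordinate. The second follows by splitting the range of $r(\bsk)$ into dyadic blocks. For (b), fix $k_j$ and apply (a) in dimension $s-1$. This leaves at most $CX_nL^{s-2}/\max(1,|k_j|)$ choices for the other coordinates, and we sum over $k_j$.

For (c), recall that the number of $\bsh\in\natu^s$ with $r(\bsh)\le y$ is asymptotic to $y(\log y)^{s-1}/(s-1)!$. Changing the prescribed residue modulo $q$ of one coordinate changes the count on each line parallel to that axis by at most $1$. There are $O(y(\log y)^{s-2})$ such lines. Each residue class of vectors therefore receives a proportion $q^{-s}$ asymptotically.

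Now insert $\one\{\gcd(\bsk)=1\}=\sum_{d\mid\gcd(\bsk)}\mob(d)$. For a type in $\Omega$, only $d$ coprime to $q$ contribute. By dominated convergence, the number of $\bsk\in\cp$ of that type with $r(\bsk)\le y$ is asymptotic to
$$\frac{y(\log y)^{s-1}}{q^s(s-1)!}\sum_{\gcd(d,q)=1}\frac{\mob(d)}{d^s}.$$
This does not depend on the type. Taking $q=1$ shows that the total over all types is asymptotic to $\lambda y(\log y)^{s-1}$. Finally, set $y=TX_n$. \qed

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

We first remove the primitivity condition. Since $Z(d\bsh)=Z(\bsh)$ for $1\le d<n$,
$$N_I-m_I=\sum_{i=1}^J(\xi_i-1)\sum_{d\ge1}\mob(d)\sum_{\bsh:\ d\bsh\in E_i,\ \tau(\bsh)\in I}\Big(Z(\bsh)-\frac1n\Big).$$
By Lemma~\ref{lem:count}(a), the terms with $d>D$ have total $L^1$ norm at most $C\sum_{d>D}d^{-s}\le C/D$. Averaging over shears does not increase this norm. For each $d\le D$, sorting $\bsh$ by its residue modulo $q$ splits the range of the inner sum into at most $q^s$ cells. As $D$ is arbitrary, it suffices to prove that
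\begin{equation}\label{eq:cellmix}
\Big\|\frac1M\sum_{c=1}^MN_E\circ\su_c-\frac{|E|}n\Big\|_1=o(1),\qquad N_E=\sum_{\bsk\in E}Z(\bsk),
\end{equation}
uniformly over cells $E$ on which $\eta\le\tau\le b$.

Given $z_1=0$, the mean of $N_E$ is $|E|/n\le C$. This event therefore contributes $O(1/n)$ to \eqref{eq:cellmix}. Fix $z_1\ne0$. Then $\bsx=(x_2,\dots,x_s)=(qz_1)^{-1}(z_2,\dots,z_s)$ is uniform on $\fn^{s-1}$, and $\su_c$ acts by $x_2\mapsto x_2+c$. The vector $\bsk$ survives if and only if $\bsk_*\cdot\bsx\equiv-q^{-1}k_1\bmod n$. For each tail, $k_1$ runs over a progression with difference $q$. Hence
$$N_E=\sum_{\bsk_*}g_{\bsk_*}(\bsk_*\cdot\bsx),$$
where the sum is over the tails that occur in $E$, and $g_{\bsk_*}$ is the indicator of $\ell(\bsk_*)$ consecutive residues in $\fn$. These lengths satisfy
$$\ell(\bsk_*)\le n^b|k_2|\quad\text{and}\quad\sum_{\bsk_*}\ell(\bsk_*)=|E|\le Cn.$$

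Next we smooth these indicators. For each tail, let $P=\lfloor n/(2|k_2|)\rfloor\ge n/(4|k_2|)$. The Fej\'er kernel
$$\Phi(y)=\frac1n\sum_{|m|<P}\Big(1-\frac{|m|}P\Big)e(my/n)$$
is a probability mass function on $\fn$, and $\Phi(y)\le n/(4Py^2)$ for $0<|y|<n/2$. Translating $g_{\bsk_*}$ by $y$ changes at most $2|y|$ of its values. Therefore $\tilde g_{\bsk_*}=g_{\bsk_*}*\Phi$ satisfies
$$\sum_{y\in\fn}|g_{\bsk_*}(y)-\tilde g_{\bsk_*}(y)|\le\frac nP(1+L)\le4(1+L)|k_2|.$$
Let $\tilde N=\sum_{\bsk_*}\tilde g_{\bsk_*}(\bsk_*\cdot\bsx)$. Each $\bsk_*\cdot\bsx$ is uniform on $\fn$, so \eqref{eq:tails} with $a=\eta$ gives $\|N_E-\tilde N\|_1\le CLn^{-\eta}$.

We can write
$$\tilde N-\frac{|E|}n=\sum_{\bsk_*}\sum_{0<|m|<P}a_{m,\bsk_*}\,e(m\bsk_*\cdot\bsx/n),\qquad|a_{m,\bsk_*}|\le\frac{\ell(\bsk_*)}n.$$
In every term, $0<|mk_2|<n/2$. Averaging over $1\le c\le M$ thus multiplies the term by a factor of modulus at most $\min(1,n/(2M|mk_2|))$.

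The frequency $m\bsk_*\bmod n$ determines the nonzero integer $mk_2$. Once $m$ is chosen among the divisors of this integer, the frequency determines $\bsk_*$. By the divisor bound, at most $C_\eta n^{\eta/2}$ terms share a frequency. We now use Parseval's identity, the Cauchy--Schwarz inequality, and the bound $\sum_{m\ne0}\min(1,y/|m|)^2\le4y$ for $y>0$. They give
\begin{align*}
\Big\|\frac1M\sum_{c=1}^M\tilde N\circ\su_c-\frac{|E|}n\Big\|_2^2
&\le C_\eta n^{\eta/2}\sum_{\bsk_*}\frac{\ell(\bsk_*)^2}{n^2}\cdot\frac{2n}{M|k_2|}\\
&\le 2C_\eta n^{\eta/2}\,\frac{n^b}M\,\frac{|E|}n=O(n^{-\eta/2}).
\end{align*}
This proves \eqref{eq:cellmix}. \qed

\section{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}

If $\bsk\in H_T$ and $\tau(\bsk)\in[a,b]$, then
$$n^a|k_2|\le|k_1|\le K(\bsk_*):=\min\big(TX_n/r(\bsk_*),\,n^b|k_2|\big).$$
Let $\Sigma$ be the sum of $K(\bsk_*)$ over the tails in $\ints_*^{s-1}$ with $K(\bsk_*)\ge n^a|k_2|$. Fix $k_3,\dots,k_s$ and put $y=TX_n/|k_3\cdots k_s|$. The positive values of $k_2$ contribute at most
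$$\sum_{k_2\le\sqrt{y/n^b}}n^bk_2+\sum_{\sqrt{y/n^b}<k_2\le\sqrt{y/n^a}}\frac y{k_2}\le y\Big(2+\frac{(b-a)L}2\Big).$$
Summing over the sign of $k_2$ and over $k_3,\dots,k_s$ gives $\Sigma\le Cn(b-a+1/L)$. The number of vectors is at most $2\Sigma$, which proves the first claim.

Call $\bsk$ \emph{good} if $\gcd(k_1,k_2)\le\sqrt L$. By Lemma~\ref{lem:count}(a), the number of vectors in $H_T$ that are not good is at most $Cn\sum_{d>\sqrt L}d^{-2}=o(n)$. Deleting them changes $F_I$ and $N_I$ by $o(1)$ in $L^1$. For complex numbers with $|1+\psi_i|\le1$, telescoping gives
$$\Big|\prod_{i=1}^j(1+\psi_i)-1-\sum_{i=1}^j\psi_i\Big|\le4\binom j2.$$
It therefore suffices to bound by $C(\Sigma/n)^2$ the expected number of surviving pairs of distinct good vectors $\bsk,\bsk'\in\cp\cap H_T$ with $\tau$ in $[a,b]$.

Pairs that are linearly independent modulo $n$ contribute at most $(2\Sigma/n)^2$. A dependent pair survives with probability $1/n$, and $n$ divides its determinant $k_1k_2'-k_2k_1'$.

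This determinant is nonzero. Otherwise $(k_1,k_2)$ and $(k_1',k_2')$ are multiples of one primitive vector, by nonzero integers $d$ and $d'$ of absolute value at most $\sqrt L$. Dependence then gives $d\bsk'\equiv d'\bsk\bmod n$. The entries of $d\bsk'-d'\bsk$ are at most $2\sqrt L\,TX_n<n$ in absolute value, so $d\bsk'=d'\bsk$. This is impossible for distinct elements of $\cp$.

Now fix both tails. Write $K=K(\bsk_*)$, $K'=K(\bsk'_*)$ and $g=\gcd(k_2,k_2')$, and assume by symmetry that $K'/|k_2'|\le K/|k_2|$. The determinant is a nonzero multiple of $gn$ of absolute value at most $2K|k_2'|$, so it takes at most $4K|k_2'|/(gn)$ values. Each value determines $k_1'$ modulo $|k_2'|/g$, and $k_1'$ then determines $k_1$. Since $K'\ge|k_2'|$, there are at most $3K'g/|k_2'|$ choices of $k_1'$. So the two tails carry at most $12KK'/n$ dependent pairs. In total, dependent pairs contribute at most $12(\Sigma/n)^2$. \qed

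\section{Proof of Lemma~\ref{lem:expand}}\label{app:expand}

Let $G=\mathrm{SL}_2(\fn)$. For a measure $\nu$ on $G$, write $\|\nu\|_2^2=\sum_{x\in G}\nu(x)^2$. We use two known facts. The first is Frobenius's theorem that every nontrivial irreducible complex representation of $G$ has dimension at least $(n-1)/2$. The second is the flattening theorem of Bourgain and Gamburd \cite[Proposition 2]{BG}, in the following form.

\begin{quote}
For each $0<\gamma<3/4$ there is $\varepsilon>0$ such that the following holds for all large primes $n$. Let $\nu$ be a symmetric probability measure on $G$ with $\|\nu\|_2>n^{-3/2+\gamma}$, and suppose that $\nu(xG_0)<n^{-\gamma}$ for every $x\in G$ and every proper subgroup $G_0$. Then $\|\nu*\nu\|_2<n^{-\varepsilon}\|\nu\|_2$.
\end{quote}

The point $(z_1,z_2)=(0,0)$ affects each expectation in the lemma by $O(n^{-2})$, so we may work on $\fn^2\setminus\{\bszero\}$. The group $G$ acts transitively on this set. The space $\mathcal{H}$ of functions with mean zero therefore contains no trivial subrepresentation. The operators $\mathcal{A}$ and $\mathcal{A}'$ are self-adjoint and fix the constants, so it suffices to show that $\|\mathcal{A}'\mathcal{A}\|\to0$ on $\mathcal{H}$. The square of this norm is the norm of $\mathcal{A}\mathcal{A}'\mathcal{A}'\mathcal{A}$. This is the averaging operator of the symmetric law $\nu$ of
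$$\su_c\sv_{d+d'}\su_{c'},$$
where $c,c',d,d'$ are independent and uniform on $\{-M,\dots,M\}$.

We check that $\nu$ gives little mass to a coset $xG_0$ of a proper subgroup. Fix $c'$ and $d'$, and write $y_d=\sv_{d+d'}\su_{c'}$. Let $\mathcal{U}$ be the subgroup of order $n$ formed by all $\su_c$. Call $d$ \emph{exceptional} if $\su_cy_d\in xG_0$ for two values of $c$ in $\{-M,\dots,M\}$. In that case $G_0$ contains a nontrivial element of $y_d^{-1}\mathcal{U}y_d$, and hence this whole group.

If two values $d_1\ne d_2$ were exceptional, then a conjugate of $G_0$ would contain both $\mathcal{U}$ and $\sv_{d_1-d_2}\mathcal{U}\sv_{d_1-d_2}^{-1}$. These are the stabilizers of the linearly independent vectors $(0,1)$ and $(q(d_1-d_2),1)$. In the basis formed by those vectors they become the upper and lower unitriangular groups, which generate $G$. So at most one $d$ is exceptional, and
$$\nu(xG_0)\le\frac2{2M+1}<n^{-\gamma}\quad\text{for }\gamma=\eta/2.$$

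Every convolution power of $\nu$ is symmetric and satisfies the same bound. Repeated flattening thus yields $\|\nu^{*j}\|_2\le n^{-3/2+\gamma}$ for some $j$ bounded in terms of $\eta$. For a nontrivial irreducible unitary representation $\pi$, the operator $\pi(\nu)$ is self-adjoint, and Plancherel's formula gives
$$\frac{n-1}2\,\|\pi(\nu)\|^{2j}\le|G|\,\|\nu^{*j}\|_2^2\le n^{2\gamma}.$$
Since $2\gamma\le1/4$ and $j$ is bounded, $\|\pi(\nu)\|\to0$ uniformly in $\pi$. \qed

\section{Proof of Lemma~\ref{lem:skew}}\label{app:skew}

On $[0,1]$, the function $w$ is a multiple of $B_N$. It is symmetric about $1/2$, strictly decreasing on $[0,1/2]$, and has integral zero. Let $y_0$ be its zero in $(0,1/2)$. Since $w(1/3)=\zeta(N)(3^{1-N}-1)/2<0$, we have $y_0<1/3$. On $[0,1/2]$, define
$$P(y)=\max(w(y),0)\quad\text{and}\quad Q(y)=\max(-w(1/2-y),0).$$
These functions have equal integrals, and the integral in the lemma is $2\int(P^p-Q^p)$. Both vanish beyond $y_1=\max(y_0,1/2-y_0)$, and $y_1\le1/2-y_0/2$.

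The identity $w(y)+w(1/2-y)=2^{1-N}w(2y)$ shows that $P>Q$ on $[0,y_0/2)$ and $P\le Q$ on $[y_0/2,y_1)$. On $[0,y_1)$, write $P^p-Q^p=(P-Q)\,h$ with
$$h=p\int_0^1\big(xP+(1-x)Q\big)^{p-1}\rd x.$$
There, $P$ and $Q$ are nonincreasing, and at each point at least one of them is positive and strictly decreasing. Since $p<1$, the function $h$ is strictly increasing. Therefore
$$\int_0^{y_1}(P^p-Q^p)\rd y=\int_0^{y_1}(P-Q)\big(h(y)-h(y_0/2)\big)\rd y<0.$$
\qed

\end{document}
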